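# Exact low-density phase boundary of a dipolar condensate in a weak tube trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where a dipolar Bose gas in an infinite tube loses its translational symmetry, using the full three-dimensional (3D) extended Gross-Pitaevskii functional with no ansatz. The result is asymptotically exact as the trap frequency ω tends to zero, and covers all linear densities $n\le\omega^{-2/3+\eta}$, for any fixed $\eta>0$. Up to a logarithm that we identify, $1-a^*/a_{dd}$ scales as $\omega^{2/7}$ at the lowest densities and as $\omega^{1/4}n^{-1/8}$ at higher ones. We prove that the transition is discontinuous and precedes roton softening throughout this range. The $\omega^{-1/2}$ scaling previously observed for the characteristic densities therefore fails in weak traps.

**Introduction** – Dipolar supersolids were first made in elongated traps [1], for which the infinite tube is the natural thermodynamic limit. Blakie, Baillie, Chomaz and Ferlaino [2] computed its phase diagram with a Gaussian transverse ansatz. They found a transition at a scattering length $a^*(n)$ that is continuous for $n_{\rm low}<n<n_{\rm high}$ and discontinuous otherwise. They also observed that these densities, and the density $n_{\max}$ at which $a^*$ peaks, scale as $\omega^{-1/2}$.

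Smith, Baillie and Blakie [3] confirmed the structure of the diagram with full 3D numerics, and left the low-density regime and anisotropic traps as open questions. Later calculations added phase coexistence and localized states [4,5]. All of these results are numerical. The rigorous work known to us treats the existence of finite droplets [6].

Here we derive the low-density boundary with matching upper and lower bounds. The comparison includes states of every period, and hence multi-row arrays and phase-separated states. The main step is to prove that the ground state is exactly uniform right up to the threshold for forming one droplet inside the condensate.

**Full 3D theory for the elongated system** – We use units $\hbar=m=4\pi a_{dd}=1$ and set $\delta=1-a_s/a_{dd}$. The dipoles point along $y$. The trap is $V=\frac12(\omega_x^2x^2+\omega^2y^2)$, with $\omega_x/\omega$ fixed. States are periodic in $z$, with any period and mean linear density $n$, and 3D integrals are per unit length. With $\rho=|\psi|^2$, the energy is

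$$E=\int\Big[\tfrac12|\nabla\psi|^2+V\rho+w(\rho)\Big]+\tfrac32D(\rho),\qquad w(\rho)=-\tfrac{\delta}{2}\rho^2+\tfrac25\gamma\rho^{5/2}.\tag{1}$$

Here $D(\sigma)=\int\sigma P\sigma$, where $P$ multiplies by $k_y^2/k^2$. The quantum fluctuation coefficient [3] satisfies $\gamma\to\gamma_0=2\sqrt3/\pi^2$ as $\delta\to0$. We write $\|\cdot\|$ for the $L^2$ norm and $\perp$ for the directions $(x,z)$. By Cauchy–Schwarz,

$$\Big|\int G\,\partial_y\sigma\Big|\le D(\sigma)^{1/2}\|\nabla G\|.\tag{2}$$

The BEC state $u(x,y)>0$ is a minimizer among $z$-independent states. It exists by the direct method, since $V$ is confining.

Our reference profile is the Thomas-Fermi solution with $w=0$ [7], namely $\rho_{\rm TF}=\rho_c(1-x^2/R_x^2-y^2/R^2)_+$, where

$$R_x/R=\sqrt{1+\omega^2/\omega_x^2}-1,\qquad \rho_c=(\omega_x^2+\omega^2)R^2/6,\qquad n=\pi R_xR\rho_c/2 .$$

Put $m_s=x^2/(R_x^2+s)+y^2/(R^2+s)$ and

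$$U=\frac{3R_xR\rho_c}{2}\int_{s>0,\ m_s>1}\frac{m_s-1+2y^2/(R^2+s)}{(R^2+s)^{3/2}(R_x^2+s)^{1/2}}\,ds.\tag{3}$$

Taken over all $s>0$, this expression equals $V-\mu_{\rm TF}$ for a constant $\mu_{\rm TF}$. Taken over $m_s<1$, it equals $-3P\rho_{\rm TF}$, by the classical formula for the potential of a stratified ellipse [7]. Hence $U=V+3P\rho_{\rm TF}-\mu_{\rm TF}$.

It follows that $U$ vanishes on the ellipse, that $U=V+O(\rho_c)$, and that $U\ge U_0(y):=U(0,y)\ge0$. Completing the square gives

$$E=E_{\rm TF}+\int\Big[\tfrac12|\nabla\psi|^2+U\rho+w(\rho)-w(\rho_{\rm TF})\Big]+\tfrac32D(\rho-\rho_{\rm TF}),\tag{4}$$

where $E_{\rm TF}$ is the energy of $\rho_{\rm TF}$ without its kinetic term.

**Phase diagram** – The cross-section of a long droplet (cf. [8]) is described by the parameter-free function

$$e(\nu)=\inf\Big\{\int_{\mathbb R^2}\big(\tfrac12|\nabla v|^2-\tfrac12v^4+\tfrac25|v|^5\big):\ \int v^2=\nu\Big\}.$$

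For a droplet with $N(y)\ge0$ atoms per unit height, we define the filament energy

$$F_\delta[N]=\int dy\Big[\frac{3\Lambda}{4\pi}N'^2+U_0N+\frac{\delta^2}{\gamma_0^2}\,e(\delta N)\Big],\qquad \Lambda=\ln\min\{\omega^{-1/7},(\omega^{2/3}n)^{-3/8}\}.\tag{5}$$

Let $d$ be the infimum of those $\delta>0$ for which $F_\delta$ takes negative values.

**Theorem.** *Fix $\eta,\kappa\in(0,1)$ and $\Theta>2$. For all sufficiently small $\omega$ and all $0<n\le\omega^{-2/3+\eta}$:*

*(i) If $\delta\le(1-\kappa)d$, then $u$ is the unique ground state, up to a constant phase.*

*(ii) If $(1+\kappa)d\le\delta\le\Theta d$, some modulated state has lower energy than every $z$-independent state.*

*(iii) If $0\le\delta\le\Theta d$, the second variation of $E$ at $u$ with respect to the density is positive, so no roton is soft. Every other state with $E\le E[u]$ has peak density above $d^2/\Lambda^4$, and this exceeds $\max u^2$ by a positive power of $1/\omega$.*

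Thus $1-a^*/a_{dd}=[1+o(1)]\,d$, uniformly in $n$. On the two sides of the crossover density $n_\times=\omega^{-2/7}\Lambda^{6/7}$ we obtain

$$1-\frac{a^*}{a_{dd}}\simeq\begin{cases}K_0\,(\gamma_0^4\omega^2\Lambda)^{1/7},&n\ll n_\times,\\[2pt] K_1\,(\gamma_0^2\Lambda/R^2)^{1/4},&n\gg n_\times.\end{cases}\tag{6}$$

The constants are universal, with $2.8<K_0<3.2$ and $4.0<K_1<4.5$. In the first regime the trap limits the droplet length. In the second the droplet spans the condensate, which screens its field.

By (iii) the ground state jumps at $a^*$, and $(a_{dd}-a^*_{\rm rot})/(a_{dd}-a^*)\to\infty$, where $a^*_{\rm rot}$ marks the roton instability. By (6), applied with a smaller $\eta$, the boundary $a^*$ is still rising at the end of the range. Therefore

$$n_{\rm low},\ n_{\max}\ \ge\ \omega^{-2/3+\eta}\quad\text{for every }\eta>0\text{ and small }\omega,\tag{7}$$

which excludes $\omega^{-1/2}$ as an asymptotic law.

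It suffices to prove the theorem along subsequences of arbitrary parameter sequences with $\omega\to0$. Below, $\vartheta>0$ is a small fixed number. Constants in $\lesssim$ may depend on the fixed parameters, while constants written $C$ do not depend on $\vartheta$. Note that $\Lambda\asymp\ln(1/\omega)$.

**Filament threshold** – Dilating $v$ shows that $e$ is an infimum of affine functions of $\nu$ with slopes at least $-25/216$. Spreading $v$ out gives $e\le0$. Hence $e$ is concave, nonincreasing and Lipschitz.

The sharp Gagliardo–Nirenberg inequality [9] states that $\int v^4\le(\nu/\nu_T)\int|\nabla v|^2$, with $\nu_T\approx5.85$. Together with a Gaussian trial function, it gives

$$-\tfrac{25}{216}\,\nu(1-\nu_T/\nu)_+^3\le e(\nu)\le-\tfrac{625}{6912}\,\nu(1-2\pi/\nu)_+^3.\tag{8}$$

Set $\ell=\gamma_0(3\Lambda/4\pi)^{1/2}/d^2$, $y=\ell t$ and $N=\nu/d$. Then $F_{\theta d}$ is a positive multiple of

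$$\int\big[\nu'^2+A\,\mathcal U(t,B)\,\nu+\theta^2e(\theta\nu)\big]dt,\qquad A=\gamma_0^2\omega^2\ell^2/d^3,\quad B=R/\ell .$$

Here $\mathcal U=U_0/(\omega\ell)^2$ vanishes exactly for $|t|\le B$, and $\mathcal U(t,0)=t^2/2$.

If $A\to0$ or $B\to\infty$, then $F_{d/2}$ would take negative values. We may therefore assume $A\to A_*\in(0,\infty]$ and $B\to B_*<\infty$. Call the limiting functional $\mathcal F_\theta$. It has hard walls at $|t|=B_*$ when $A_*=\infty$. Two facts relate it to $F$.

(a) If $\mathcal F_\theta$ takes a negative value, it does so at a smooth compactly supported profile inside any walls. Then $F_{\theta d}$ is eventually negative at that profile.

(b) Suppose $F_{\theta d}$ takes negative values, possibly after lowering $U_0$ to $\hat U=\min(U_0,\Lambda d^3)$. Outside a fixed interval the potential exceeds twice the largest slope of the $e$ term. The negative-energy profiles are therefore bounded in $H^1$, and they exceed $\nu_T/\theta$ somewhere in that interval. By Fatou's lemma, a locally uniform limit $\nu\ne0$ has $\mathcal F_\theta\le0$. Its $e$ term is strictly negative, so $\mathcal F_{\theta'}<0$ for every $\theta'>\theta$.

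Hence the threshold of $\mathcal F_\theta$ is $\theta=1$, and $(A_*,B_*)\ne(\infty,0)$. The same arguments show $0<d<\infty$. For fixed $\theta<1$ and small $\omega$ we also conclude that

$$F_{\theta d}\ge0\quad\text{even with }\hat U\text{ in place of }U_0.\tag{9}$$

The bounds on $A$ and $B$ give $d\asymp\min\{(\omega^2\Lambda)^{1/7},(\Lambda/R^2)^{1/4}\}$. With $L=\Lambda/d^2$, this implies

$$R\ll L,\qquad \omega^2L^2\gtrsim\Lambda d^3,\qquad \ln(d^3/\omega)=\Lambda+O(\ln\Lambda).\tag{10}$$

The cases $B_*=0$ and $A_*=\infty$ give (6), with $K_0^7=3/(4\pi A_*)$ and $K_1^4=3B_*^2/4\pi$ respectively.

To bound these constants, write either side of (8) as $-c\nu(1-\nu_0/\nu)_+^3$. Rescaling leads to $\int[f'^2+\alpha s^2f-f(1-1/f)_+^3]\,ds$.

- For hard walls ($\alpha=0$), the critical half-width is $s_*=B_*\sqrt{c/\nu_0}$. The bound $f(1-1/f)_+^3\le\frac{27}{256}f^2$ and a cosine trial of height 5 give $23.3<s_*^2<24.6$.
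- Without walls, the critical value is $\alpha=A_*\nu_0/2c^2$. A cosine trial of height 10 gives $\alpha>0.027$. The bounds $f(1-1/f)_+^3\le(6/7)^37^{-1/2}f^{3/2}$ and $\int f^{3/2}\le\frac32\|s\sqrt f\|\,\|f'\|$ give $\alpha<0.032$.

These yield the stated ranges of $K_0$ and $K_1$.

**Uniform BEC state** – From now on $0\le\delta\le\Theta d$. We measure density changes against an amplitude $\tau$ in the range

$$d\,e^{-(1-\vartheta)\Lambda}\le\tau\le d/\Lambda^2.\tag{11}$$

By (10), $d\tau L\le1/\Lambda$ and $\tau L\ge1$. Moreover $\omega L/\tau$ and $\rho_c/\tau^2$ vanish as powers of $\omega$. Given $\sigma\ge-\tau^2$, define $\zeta$ and $\mathcal P$ by

$$\sigma=2\tau\zeta+\zeta_+^2,\qquad \mathcal P=\|\nabla\zeta\|^2+\int U\zeta^2+D(\sigma).$$

The outer weight $Z_o=\int_{|y|>L}\zeta^2$ satisfies $Z_o\lesssim\mathcal P/(\omega L)^2$.

**Lemma 1.** *For bounded $\Gamma$,*

$$\Big|\int\sigma\Gamma\Big|\lesssim\mathcal P^{1/2}\big(\|\Gamma\|+L\|\nabla_\perp\Gamma\|\big)+\|\Gamma\|_\infty Z_o+\tau Z_o^{1/2}\|\Gamma\|.\tag{12}$$

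*Moreover,*

$$\|\zeta\|^2\lesssim(L/\tau)\,\mathcal P,\qquad\text{so that}\qquad d\tau^2\|\zeta\|^2=o(\mathcal P).\tag{13}$$

*Proof.* Let $\bar\Gamma=L^{-1}\int_{-L}^L\Gamma\,dy$. Let $G$ be the $y$-primitive of $\Gamma1_{|y|<L}-\bar\Gamma1_{L<y<2L}$ that vanishes outside $-L<y<2L$. Then $\|\nabla G\|\lesssim\|\Gamma\|+L\|\nabla_\perp\Gamma\|$, and $\Gamma-\partial_yG$ is supported in $|y|>L$. Applying (2) gives (12).

Now take $\Gamma=\min(\zeta,\tau)$, for which $\sigma\Gamma\ge\tau\zeta^2$. This gives $\|\zeta\|^2\lesssim(\tau^{-2}+L/\tau)\mathcal P+Z_o\lesssim(L/\tau)\mathcal P$. ∎

We also use the following inequality, valid for $\rho_0\ge0$ and $\rho_0+\sigma\ge0$:

$$w(\rho_0+\sigma)-w(\rho_0)-w'(\rho_0)\sigma\ge-\tfrac\delta2\sigma^2+\tfrac25\gamma\sigma_+^{5/2}.\tag{14}$$

**Lemma 2.** *The BEC state has $E[u]\ge E_{\rm TF}-\rho_c$. It solves $(-\frac12\Delta+W)u=0$, where*

$$W=U+3\partial_y\beta+w'(u^2)-\mu_1,\qquad \beta=\partial_y\Delta^{-1}(u^2-\rho_{\rm TF}),$$

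*and $\mu_1=\mu-\mu_{\rm TF}$ is the shift of the chemical potential. For every $\Gamma\in H^1$,*

$$u^2\lesssim\Lambda^2\rho_c,\qquad \mu_1\lesssim\omega\sqrt\Lambda,\qquad \|\nabla(\beta\Gamma)\|\lesssim\Lambda\rho_c^{1/2}\big(\|\nabla\Gamma\|+\|\Gamma\|/L\big).\tag{15}$$

*Proof.* Take $\sigma=u^2-\rho_{\rm TF}$, $\tau=de^{-\Lambda/2}$ and $Q=\|\nabla u\|^2+\int Uu^2+D(\sigma)$. Since $|\nabla\zeta|\le|\nabla u|+|\nabla\rho_{\rm TF}|/2\tau$, we have $\mathcal P\lesssim Q+\rho_c$.

*Step 1: dense $z$-independent sheets are unfavorable.* Let $g=\min(\zeta_+,5\Theta d/\gamma_0)$ and $Z=\int\zeta_+^2g^2$. By (13), the integral of the right side of (14) is at least $-\delta Z-o(\mathcal P)$. To bound $Z$, set

$$\Gamma(x,y)=\sup_{x'}g(x',y)^2e^{-|x-x'|/r},\qquad r=(L/\tau)^{1/2}.$$

Then $g^2\le\Gamma\lesssim d^2$ and $|\partial_x\Gamma|\le\Gamma/r$. Bounding the supremum in $\Gamma^2$ by the total variation in $x'$ gives

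$$\|\Gamma\|^2\lesssim r\int g^3|\partial_x\zeta|+\int g^4\lesssim rd\,(Z\mathcal P)^{1/2}+Z .$$

Lemma 1 gives $Z\le\int(\sigma-2\tau\zeta)\Gamma\lesssim(\tau L\mathcal P)^{1/2}\|\Gamma\|+d^2Z_o$. Hence $X=dZ/\mathcal P$ obeys

$$X\lesssim(\Lambda^3\tau/d)^{1/4}X^{1/4}+(d\tau L)^{1/2}X^{1/2}+1/\Lambda,$$

and so $X=o(1)$.

*Step 2: energy bounds.* The function $\Gamma=w'(\rho_{\rm TF})$ has $\|\Gamma\|_\infty+\|\nabla\Gamma\|+\|\Gamma\|/R\lesssim d\rho_c$. Thus (12) gives $\int\sigma\Gamma=o(\mathcal P+\rho_c)$. With (4) and (14) we find $E[u]\ge E_{\rm TF}+Q/4-\rho_c$.

For an upper bound, take $\rho_t\propto\rho_{\rm TF}^2/(\rho_{\rm TF}+\omega\rho_c)$, normalized to $n$. It satisfies $|\rho_t-\rho_{\rm TF}|\lesssim\omega\rho_c$ and $\|\nabla\sqrt{\rho_t}\|^2\lesssim\Lambda\rho_c$. Its energy is therefore $E_{\rm TF}+O(\Lambda\rho_c)$. Hence $Q\lesssim\Lambda\rho_c$, which bounds both $\|\nabla u\|^2$ and $\|\nabla\beta\|^2=D(\sigma)$.

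*Step 3: the chemical potential.* Since $u>0$, the operator $-\frac12\Delta+W$ is nonnegative. Test it on a normalized bump of width comparable to $\bar R=\max(R,\omega^{-1/2})$, placed inside the ellipse if $\bar R=R$. Using $\int u^3\lesssim n\|\nabla u\|$, we get

$$\mu_1\lesssim\omega+\|\nabla\beta\|/\bar R+n\|\nabla u\|/\bar R^2\lesssim\omega\sqrt\Lambda .$$

*Step 4: pointwise bounds.* Split any $f\in H^1(\mathbb R^2)$ at wavenumber 1. Cauchy–Schwarz and Sobolev's inequality give

$$\|f_{\rm low}\|_\infty+\|f_{\rm high}\|_4\lesssim\sqrt\Lambda\,\|\nabla f\|+\|f\|/L.\tag{16}$$

We have $-\Delta u\le(6|\partial_y\beta|+C)u$ and $\|\partial_y\beta\|\le1$. Moser's local estimate then bounds $\max u$ by the largest $L^2$ norm of $u$ on a unit disc. By (16), $u^2\lesssim\Lambda^2\rho_c+n/L^2\lesssim\Lambda^2\rho_c$.

The Calderón–Zygmund inequality now gives $\|\nabla\beta\|_4\lesssim\|\sigma\|_4\lesssim n^{1/4}(\Lambda^2\rho_c)^{3/4}\lesssim\rho_c^{1/2}$. Wavenumbers below $\omega$, between $\omega$ and 1, and above 1 contribute to $\|\beta\|_\infty$ at most multiples of $n\omega$, $\sqrt\Lambda\|\nabla\beta\|$ and $\|\nabla\beta\|_4$. So $\|\beta\|_\infty\lesssim\Lambda\rho_c^{1/2}$.

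Finally, applying (16) to $\Gamma$ in each plane of constant $z$ bounds $\|\Gamma\nabla\beta\|$. This completes (15). ∎

**Uniform region** – We now prove (iii) and (i). For $\delta\le0$, $E$ is strictly convex in $\rho$, and (i) follows at once. Otherwise we may take $\psi\ge0$, since a varying phase only adds energy. By approximation we may also take $\sigma=\psi^2-u^2$ smooth, with compact transverse support. For any $\tau$ in (11) we have $u^2\le\tau^2$.

*Removing the condensate.* Put $S=\ln u$, so that $\Delta S+|\nabla S|^2=2W$. Expanding about $u$ as in [10] and using (14),

$$\Delta E:=E[\psi]-E[u]\ge T+\tfrac32D(\sigma)+\int\Big[-\tfrac\delta2\sigma^2+\tfrac25\gamma\sigma_+^{5/2}\Big],\qquad T=\tfrac12\|\nabla\psi-\psi\nabla S\|^2 .$$

Let $j=(\sigma_++\tau^2)^{-1}$ and $J(\sigma)=\int_0^\sigma s\,j(s)\,ds$. Then $j\le1/\rho$, $J\le\sigma^2j$ and $\zeta^2\le J\le2\zeta^2$. Also $2\psi(\nabla\psi-\psi\nabla S)=\nabla\sigma-2\sigma\nabla S$. Integrating the cross term by parts gives

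$$T\ge\tfrac18\int j\,|\nabla\sigma-2\sigma\nabla S|^2=\int\Big[\tfrac12|\nabla\zeta|^2+WJ+\tfrac12(\sigma^2j-J)|\nabla S|^2\Big].$$

The last term is nonnegative. The parts of $W$ other than $U$ are handled as follows.

- By (15), $w'(u^2)-\mu_1\gtrsim-(d\tau^2+\omega\sqrt\Lambda)$. This costs $o(\mathcal P)$ by (13).
- We have $\int J\partial_y\beta=-\int\beta\,J'(\sigma)\,\partial_y\sigma$, and $J'(\sigma)$ is a function of $\zeta$ that vanishes at zero and has Lipschitz constant $2/\tau$. By (2), (13) and (15), this term is $O(\Lambda\rho_c^{1/2}\mathcal P/\tau)=o(\mathcal P)$.

Therefore

$$\Delta E\ge\int\Big[\tfrac12|\nabla\zeta|^2+U\zeta^2-\tfrac\delta2\sigma^2+\tfrac25\gamma\zeta_+^5\Big]+\tfrac32D(\sigma)-o(\mathcal P).\tag{17}$$

Take $\tau=d/\Lambda^2$ and suppose $\rho\le\tau^2$. Then $\sigma^2\le9\tau^2\zeta^2$, so (13) and (17) give $\Delta E\ge D(\sigma)/4$. This is positive unless $\sigma=0$. Together with (15), this proves (iii).

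*Sliding windows.* Now let $\delta\le(1-\kappa)d$ and $\vartheta\ll\kappa$. We average over the position and size of a window, adapting ideas from Coulomb systems [11].

Choose a smooth radial function $0\le\chi\le1$ supported in the unit disc. Writing $I_p=\int\chi^p$, we require $I_4\ge(1-\vartheta)I_2$. For each $\tau$, set $r=\vartheta/(\tau\sqrt d)$ and $\chi_X=\chi((\mathbf x_\perp-X)/r)$. Define

$$N(X,y)=\int\chi_X^2\zeta_+^2\,d^2x_\perp,\qquad M(X,y)=\int\chi_X^2\sigma\,d^2x_\perp,\qquad\langle\,\cdot\,\rangle=\frac1{r^2I_2}\int d^2X\,dy\,(\cdot).$$

In (17), use $\sigma^2\le(1+\vartheta)\zeta_+^4+O(\tau^2\zeta^2)$ and localize with $\chi_X$. The localization error is $O(\|\zeta\|^2/r^2)$, which is $o(\mathcal P)$ by (13).

In each window and each plane, the function $\chi_X\zeta_+$ is a competitor in the rescaled problem defining $e$. With $d_1=(1-\kappa/2)d$, we obtain for every $r$

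$$\Delta E\ge(1-\vartheta)\Big\{\Big\langle U_0N+\frac{d_1^2}{\gamma_0^2}e(d_1N)\Big\rangle+\tfrac32D\Big\}+\frac\vartheta8D.\tag{18}$$

*The logarithm.* Let $h$ be the largest $r$ allowed by (11). By (10), $hd^2\to0$. Put $\tilde M=(1-h^2\partial_y^2)^{-1}M$ and $q=\chi^2$. In Fourier space, $\langle\tilde M'^2+h^{-2}(M-\tilde M)^2\rangle$ is the quadratic form in $\sigma$ with symbol

$$\frac{r^2|\hat q(rk_\perp)|^2}{I_2}\,\frac{k_y^2}{1+h^2k_y^2}.$$

Plancherel's identity and the bound $|\hat q|\le I_2\le\pi$ give

$$\int_0^h r\,|\hat q(rk_\perp)|^2dr\le\min\Big\{\frac{2\pi I_4}{k_\perp^2},\frac{h^2I_2^2}{2}\Big\}\le2\pi I_2\,\frac{1+h^2k_y^2}{k^2}.$$

The range of $\ln r$ has length at least $(1-2\vartheta)\Lambda$. Writing a bar for the average over $\ln r$, we obtain

$$\tfrac32D\ge(1-2\vartheta)\frac{3\Lambda}{4\pi}\,\overline{\big\langle\tilde M'^2+h^{-2}(M-\tilde M)^2\big\rangle}.\tag{19}$$

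*Comparing $N$ with $\tilde M$.* Since $\zeta\ge-\tau/2$,

$$|M-N|\le2\tau r\sqrt{\pi N}+\pi\tau^2r^2\le\vartheta N+2\pi\vartheta/d .$$

Define

$$p=(d_1|M-\tilde M|-\vartheta)_+,\qquad d_1\tilde N=\frac{(d_1\tilde M-8\vartheta)_+}{1-17\vartheta}.$$

Then $(1-17\vartheta)\tilde N\le(1+\vartheta)N+p/d_1$. When $d_1N\ge1$ we also have $d_1N\le d_1\tilde N+2p$. When $d_1N<1$, (8) gives $e(d_1N)=0$. In both cases,

$$U_0N+\frac{d_1^2}{\gamma_0^2}e(d_1N)\ge(1-18\vartheta)\hat U\tilde N+\frac{d_1^2}{\gamma_0^2}e(d_1\tilde N)-C\Lambda d^2p .$$

The last term is at most $C\Lambda d^4(M-\tilde M)^2/\vartheta$ in size. It is absorbed by the second term in (19), because $hd^2\to0$. Also $|\tilde M'|\ge(1-17\vartheta)|\tilde N'|$.

Average (18) over $\ln r$ and insert (19). For each $X$ and $r$, the remaining $y$ integral is at least $(1-C\vartheta)F_{(1-\kappa/4)d}[\tilde N]$, evaluated with $\hat U$. This is nonnegative by (9). Hence $\Delta E\ge\vartheta D(\sigma)/8$, which proves (i).

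**Droplet region** – To prove (ii), use fact (a) to choose a smooth compactly supported profile with $\mathcal F_{1+\kappa}<0$. On short intervals of $t$, choose smooth, radial, compactly supported near-minimizers for $e$. Join them over much shorter intervals.

This gives a droplet $\rho_D$ of fixed scaled shape and line density $N(y)$. It has width $\xi\asymp d^{-3/2}$, height $\ell$, density of order $d^2$, and $N_D\asymp\ell/d$ atoms. Its kinetic energy along $y$ is negligible, since $\xi\ll\ell$. Its remaining kinetic, $U$ and $w$ terms, together with $(3\Lambda/4\pi)\int N'^2$, total at most $-c\,d^3N_D$, with $c>0$.

Suppose first that $n\ge1$. We place droplets on a background no larger than $\rho_t$, and use (4). The kinetic energy $\|\nabla\sqrt\rho\|^2$ is subadditive in $\rho$. The background's kinetic energy, its $w$ terms and the cross terms in $w$ are all $o(nd^3)$, because $\Lambda\omega\ll d^3$ and $\rho_c\ll d^2$. Lemma 2 gives $E[u]\ge E_{\rm TF}-o(nd^3)$. It remains to arrange the droplets and estimate $D$.

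*Unscreened case, $A_*<\infty$.* Here $\rho_c\lesssim d^3$, $n\lesssim d^3\ell^2$ and $\ln(\ell/\xi)\simeq\Lambda$. Take the background $(1-\vartheta)\rho_t$ and one row of droplets with spacing $N_D/(\vartheta n)\gg\xi$.

The transform of a droplet is $\hat N(k_y)$ up to a correction of order $\xi k_\perp$, and it decays rapidly for $\xi k_\perp>1$. Bounding the sum over $k_z\ne0$ by an integral, these harmonics contribute to $D$ at most

$$\frac{\ln(\ell/\xi)+O(1)}{2\pi}\int N'^2\tag{20}$$

per droplet. The harmonic $k_z=0$ contributes at most $C\vartheta^2(n\rho_c+n^2/\ell^2)+o(nd^3)$. Thus

$$E-E_{\rm TF}\le[-c\vartheta+C\vartheta^2+o(1)]\,nd^3,$$

and $E<E[u]$ for small $\vartheta$.

*Screened case, $A_*=\infty$.* Here $R\asymp\ell$, and the droplet fits strictly inside the ellipse. Fill a strip $|x|\le c'R$ with a square lattice of droplets of spacing $z_0=C(d\rho_c)^{-1/2}\ll R$.

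Take each droplet's atoms from a smooth radial hole in its own cell, with the same $N(y)$. For small $c'$ and large $C$, the holes remove at most half of $\rho_t$ pointwise. They cost kinetic energy $O(n/z_0^2)=o(nd^3)$.

We have $D(\sigma)\le\int|\mathbf E|^2$ for any in-plane field with $\nabla_\perp\cdot\mathbf E=\partial_y\sigma$. By Gauss's law, the radial field of a droplet and its hole vanishes outside the cell. This gives (20) with $z_0$ in place of $\ell$, and $\ln(z_0/\xi)\simeq\Lambda$ by (10). A fixed fraction of the atoms lies in droplets, so again $E<E[u]$.

Finally, let $n<1$. The Gagliardo–Nirenberg inequality gives $E[u]\ge0$. The unscreened row with $\vartheta=1$ has no background, and the same estimates in (1) give it negative energy. This completes the proof of the theorem. ∎

**Summary and outlook** – We have located the low-density boundary of the tube phase diagram in the full 3D theory, for any fixed trap anisotropy in the weak-trap limit. The transition is set by the formation of dense droplets and occurs well before the roton softens. The droplet gas parameter is of order $\delta^2$, so this is a dilute limit of the theory.

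The result has three limitations.

- The corrections to (6) are controlled only through the large logarithm $\Lambda$. The dysprosium parameters of Ref. [2] give $\omega\approx0.02$, which is outside the asymptotic regime. Equation (7) therefore does not contradict the trend observed there.
- The discontinuity we prove is a jump in the wavefunction. We do not decide whether the energy also has a kink. Ref. [5] reports a droplet spacing that diverges near $a^*$.
- The continuous window and the high-density branch are not covered. Extrapolating (6) suggests that $a^*$ peaks near $n\sim\omega^{-2/3}$ with $\delta\sim\omega^{1/3}$, but we have proved only the lower bound (7).
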